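\documentclass{article}
\usepackage[leqno,intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rem}[tm]{Remark}

\newcommand*{\un}[1]{\underline{#1}}
\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\om}{\omega}
\newcommand*{\te}{\theta}
\newcommand*{\vp}{\varphi}
\newcommand*{\vr}{\varrho}
\newcommand*{\omin}{\om^{\text{\rm min}}}
\newcommand*{\omax}{\om^{\text{\rm max}}}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Vv}{\mathbf{Var}}
\newcommand*{\Cov}{\mathbf{Cov}}
\newcommand*{\di}{\,\mathrm d}
\newcommand*{\e}[1]{\mathrm e^{#1}}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the exact current fluctuation formulas in a class of deposition models}
\author{Claude}
\date{Autonomous unpublished manuscript}
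\maketitle

\begin{abstract}
For a class of attractive deposition models with possibly unbounded rates, Bal\'azs and Sepp\"al\"ainen expressed the variance of the particle flux through the two-point function, and identified the first moment of that function. We give a short proof of both formulas for the whole class. It combines the conservation law with one consequence of Bessel's inequality: the centered growth of a distant column tends weakly to zero in $\mathrm L^2$. No reversed process, finite system approximation or bound on the speed of propagation is needed.
\end{abstract}

\section{Introduction}

In the stationary asymmetric simple exclusion process (ASEP), the variance of the particle flux seen by a moving observer is a constant multiple of the expected distance between the observer and a second class particle. In the totally asymmetric case, formulas of this kind go back to Ferrari and Fontes \cite{FF} and Pr\"ahofer and Spohn \cite{PS}. They are the starting point of the coupling proofs that the flux across a characteristic has variance of order $t^{2/3}$, see \cite{BS10,BKS}.

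Building on \cite{B03}, Bal\'azs and Sepp\"al\"ainen \cite{BS07} established the formulas for a class that also contains zero range and bricklayers' processes. Their proof writes the variance as a double time integral by means of forward and reversed martingales. The integral is evaluated by approximately inverting the generator and its adjoint on the microscopic fluxes, and the moving observer is treated in a further computation. To our knowledge this has been the only proof for the whole class.

More elementary arguments are known when correlations decay fast in space. Closest to ours is a later one of Bal\'azs and Sepp\"al\"ainen \cite[Section 2]{BS09}, for exclusion processes with bounded rates. In a system of finitely many particles they count the flux once from the right and once from the left, and take the covariance of the two expressions. They reach the stationary process through auxiliary coupled processes and exponential estimates from the graphical construction, and they obtain the first moment formula by differentiating in the density. Exponential decay of the covariance of two distant currents is used for ASEP by Bal\'azs, Quastel and Sepp\"al\"ainen \cite[Section 2]{BQS}, following Quastel and Valk\'o. Mendl and Spohn \cite[Section 2]{MS} and Ferrari and Spohn \cite[Appendix B]{FS} derive such sum rules from the conservation law by inserting unbounded test functions, a step that again rests on decay of correlations. For Dyson's model, Osada and Suzuki \cite{OS} control the error of a distant cutoff using the determinantal structure. The assumptions of \cite{BS07} allow unbounded rates and do not include any such estimate.

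The point of this note is that no estimate is needed. We borrow the double counting of \cite{BS09}, but carry it out on a finite interval of the stationary process itself. The only error terms are then the fluxes through the two ends of the interval. These are not small, but after centering they converge weakly to zero, by Bessel's inequality (Lemma \ref{lm:far}). This is enough for the variance formula, for all speeds of the observer at once, and it also gives the first moment formula.

The new argument occupies Sections \ref{sc:vg} and \ref{sc:st}. Sections \ref{sc:eq} and \ref{sc:2nd} contain known computations, included so that no result of \cite{BS07} has to be quoted.

{\bf Notation.} We write $\|\cdot\|$ for the $\mathrm L^2$ norm, $a^+=\max(a,0)$, and $[a]$ for the integer obtained by rounding $a$ towards zero. The configuration $\un\delta_i$ equals one at site $i$ and vanishes elsewhere.

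\subsection{The model}\label{sc:model}

The setting is that of \cite{BS07}. Fix $-\infty\le\omin\le0$ and $1\le\omax\le\infty$, integers if finite, and let $I=\{z\in\Zb:\omin\le z\le\omax\}$. A column of bricks of height $h_i$ stands over each edge $(i,i+1)$ of $\Zb$. The state of the system is $\un\om=(\om_i)_{i\in\Zb}\in I^\Zb$, where $\om_i=h_{i-1}-h_i$. Thus
\begin{equation}
h_a-h_b=\sum_{a<i\le b}\om_i\qquad(a\le b),\label{eq:cons}
\end{equation}
which is the form in which we use the conservation law. Column $i$ gains a brick at rate $p(\om_i,\om_{i+1})$ and loses one at rate $q(\om_i,\om_{i+1})$, independently of the other columns given the current state. The formal generator is
\[
\begin{aligned}
L\vp(\un\om)&=\sum_{i\in\Zb}p(\om_i,\om_{i+1})\bigl[\vp(\un\om-\un\delta_i+\un\delta_{i+1})-\vp(\un\om)\bigr]\\
&+\sum_{i\in\Zb}q(\om_i,\om_{i+1})\bigl[\vp(\un\om+\un\delta_i-\un\delta_{i+1})-\vp(\un\om)\bigr].
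\end{aligned}
\]
Put $r=p-q$ and $S=p+q$. The rates are subject to the following conditions.
\begin{itemize}
\item At finite endpoints of $I$,
\begin{equation}
p(\omin,\cdot)=p(\cdot,\omax)=q(\omax,\cdot)=q(\cdot,\omin)=0.\label{eq:bdry}
\end{equation}
Apart from this the rates are positive, except that one of $p$, $q$ may vanish identically.
\item (Attractivity.) The rate $p(y,z)$ is non-decreasing in $y$ and non-increasing in $z$, while $q(y,z)$ is non-increasing in $y$ and non-decreasing in $z$.
\item For all $x,y,z\in I$,
\begin{equation}
S(x,y)+S(y,z)+S(z,x)=S(x,z)+S(z,y)+S(y,x).\label{eq:cyc}
\end{equation}
\item With symmetric functions $s_p$, $s_q$ and a non-decreasing function $f$, which is positive except that $f(\omin)=0$ for finite $\omin$,
\begin{equation}
p(y,z)=s_p(y,z+1)f(y),\qquad q(y,z)=s_q(y+1,z)f(z).\label{eq:fact}
\end{equation}
\item The rates have finite moments under the measures $\un\mu_\te$ of Section \ref{sc:prod}. Second moments will suffice.
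\end{itemize}

As in \cite{BS07}, the construction of the dynamics is taken as given, on a set of configurations of full $\un\mu_\te$-measure and with the usual properties; see \cite{L,A,BRSS} for constructions. The properties we use are these.
\begin{itemize}
\item The dynamics commutes with translations of $\Zb$, and stationarity of $\un\mu_\te$ can be checked on the generator applied to bounded cylinder functions.
\item Additions and removals at each column are counting processes with the stated rates as intensities, and no two moves occur simultaneously.
\item Two copies of the process can be run in the basic coupling of Section \ref{sc:bas}.
\end{itemize}

\subsection{Examples}

Let $0\le\alpha\le1$. The following models belong to the class.
\begin{itemize}
\item {\bf ASEP:} $I=\{0,1\}$, $p(y,z)=\alpha y(1-z)$, $q(y,z)=(1-\alpha)z(1-y)$.
\item {\bf Zero range:} $I=\{0,1,\dots\}$, $p(y,z)=\alpha f(y)$, $q(y,z)=(1-\alpha)f(z)$.
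\item {\bf Bricklayers':} $I=\Zb$, $f(z)f(1-z)=1$, $p(y,z)=\alpha(f(y)+f(-z))$, $q(y,z)=(1-\alpha)(f(-y)+f(z))$.
\item {\bf Symmetric K-exclusion:} $I=\{0,\dots,K\}$ and $p(y,z)=q(z,y)=\mathbf 1\{y>0,\,z<K\}$.
\end{itemize}

\subsection{Stationary product distributions}\label{sc:prod}

Let $\bar\te=\lim_{z\to\infty}\log f(z)$ if $\omax=\infty$, and $\bar\te=\infty$ otherwise. Let $\un\te=\lim_{z\to-\infty}\log f(z)$ if $\omin=-\infty$, and $\un\te=-\infty$ otherwise. Assume $\un\te<\bar\te$ and fix $\te\in(\un\te,\bar\te)$. There is a unique probability distribution $\mu_\te$ on $I$ such that
\begin{equation}
f(z+1)\,\mu_\te(z+1)=\e{\te}\mu_\te(z)\qquad(z,\,z+1\in I).\label{eq:mu}
\end{equation}
It charges every point of $I$ and has exponentially decaying tails. Denote its mean by $\vr$, and the product measure with marginals $\mu_\te$ by $\un\mu_\te$.

\begin{lm}\label{lm:stat}
The process started from $\un\mu_\te$ is stationary.
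\end{lm}

The proof is in Section \ref{sc:eq}. From now on $\Pv$, $\Ev$, $\Vv$ and $\Cov$ refer to this stationary process.

\section{Results}

The net particle flux up to time $t$ across the path of an observer of speed $V$ is
\[
J^{(V)}(t):=h_{[Vt]}(t)-h_0(0).
\]
Our aim is the main theorem of Bal\'azs and Sepp\"al\"ainen.

\begin{tm}[{\cite[Theorem 2.1]{BS07}}]\label{tm:main}
For all $V\in\Rb$ and $t>0$,
\begin{gather}
\Vv(J^{(V)}(t))=\sum_{n\in\Zb}\bigl|[Vt]-n\bigr|\cdot\Cov(\om_n(t),\om_0(0)),\label{eq:var}\\
\sum_{n\in\Zb}n\cdot\Cov(\om_n(t),\om_0(0))=t\cdot\Cov\bigl(r(\om_0,\om_1),\,\om_0+\om_1\bigr).\label{eq:mean}
\end{gather}
Both series converge absolutely.
\end{tm}

To translate this into the language of second class particles, suppose that $\om_0(0)<\omax$ and start a second process from $\un\om^+(0)=\un\om(0)+\un\delta_0$. In the basic coupling
\begin{equation}
\un\om^+(t)=\un\om(t)+\un\delta_{Q(t)}\label{eq:Q}
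\end{equation}
at all times, and $Q(t)$ is called the position of the second class particle. Let $I'=\{y\in I:y<\omax\}$ and
\[
G(y):=\sum_{z\in I,\,z>y}(z-\vr)\,\mu_\te(z)\qquad(y\in I').
\]

\begin{tm}[{\cite[Theorem 2.2]{BS07}}]\label{tm:2nd}
The weights $G(y)$ are non-negative and add up to $\Vv(\om_0)$. For $n\in\Zb$ and $t\ge0$,
\begin{equation}
\Cov(\om_n(t),\om_0(0))=\sum_{y\in I'}G(y)\,\Pv\{Q(t)=n\,|\,\om_0(0)=y\}.\label{eq:2nd}
\end{equation}
In particular, these covariances are non-negative.
\end{tm}

Write $\widehat\Ev$ for expectation when $\om_0(0)$ has distribution $G/\Vv(\om_0)$ and the other initial coordinates are independent of it and i.i.d.\ with law $\mu_\te$. The hydrodynamic flux is $\mathcal H(\vr)=\Ev\,r(\om_0,\om_1)$. Since $\mu_\te$ is an exponential family, $\di\vr/\!\di\te=\Vv(\om_0)$ and $\di\mathcal H/\!\di\te=\Cov(r(\om_0,\om_1),\om_0+\om_1)$. Substituting \eqref{eq:2nd} into Theorem \ref{tm:main} therefore gives the following.

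\begin{cor}
For all $V\in\Rb$ and $t>0$,
\[
\Vv(J^{(V)}(t))=\Vv(\om_0)\cdot\widehat\Ev\bigl|Q(t)-[Vt]\bigr|\qquad\text{and}\qquad\widehat\Ev\,Q(t)=t\cdot\mathcal H'(\vr).
\]
\end{cor}

Theorem \ref{tm:main} is proved in Sections \ref{sc:vg} and \ref{sc:st}. From Theorem \ref{tm:2nd} it needs only the non-negativity of the covariances. Theorem \ref{tm:2nd} is proved independently in Section \ref{sc:2nd}.

\section{Equilibrium}\label{sc:eq}

The computation below is of the type introduced by Cocozza-Thivent \cite{C}.

\begin{proof}[Proof of Lemma \ref{lm:stat}]
By \eqref{eq:fact}, \eqref{eq:mu} and the symmetry of $s_p$ and $s_q$,
\[
\begin{aligned}
p(y+1,z-1)\,\mu_\te(y+1)\mu_\te(z-1)&=p(z,y)\,\mu_\te(y)\mu_\te(z),\\
q(y-1,z+1)\,\mu_\te(y-1)\mu_\te(z+1)&=q(z,y)\,\mu_\te(y)\mu_\te(z)
\end{aligned}
\]
for $y,z\in I$. Here a left-hand side is read as zero if one of its arguments leaves $I$; the right-hand side then vanishes by \eqref{eq:bdry}. Let $\vp$ be a bounded function of $\om_a,\dots,\om_b$. Changing variables in the terms of $L\vp$ that contain a shifted configuration, we get
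\[
\Ev\,L\vp=\Ev\Bigl(\vp\sum_{i=a-1}^bD(\om_i,\om_{i+1})\Bigr),\qquad D(y,z):=S(z,y)-S(y,z).
\]
Condition \eqref{eq:cyc} says that $D(x,y)+D(y,z)=D(x,z)$, so the sum equals $D(\om_{a-1},\om_{b+1})$. This variable is independent of $\vp$, and has mean zero because $D$ is antisymmetric. Hence $\Ev\,L\vp=0$.
\end{proof}

\section{Vertical growth of distant columns}\label{sc:vg}

For column $n$ set
\[
J_n(t):=h_n(t)-h_n(0),\qquad r_n(s):=r(\om_n(s),\om_{n+1}(s)).
\]
As in \cite{BS07}, we separate a martingale from the growth:
\begin{equation}
J_n(t)=M_n(t)+\int_0^tr_n(s)\di s.\label{eq:mart}
\end{equation}
Here $M_n$ is a difference of two compensated counting processes. Its quadratic variation is the number of moves of column $n$, which has finite mean $t\,\Ev S(\om_0,\om_1)$. So $M_n$ is a square integrable martingale started from zero. Different columns have no common jumps, and therefore
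\begin{equation}
\Ev\bigl(M_k(t)M_n(t)\bigr)=\mathbf 1\{k=n\}\cdot t\,\Ev S(\om_0,\om_1).\label{eq:orth}
\end{equation}
By \eqref{eq:mart} and \eqref{eq:orth}, $\|J_n(s)\|$ is bounded uniformly over $n\in\Zb$ and $0\le s\le t$.

\begin{lm}\label{lm:far}
For every $t\ge0$ and every square integrable random variable $X$,
\[
\Cov(X,J_n(t))\to0\qquad\text{as }|n|\to\infty.
\]
\end{lm}

\begin{proof}
If the variables $Y_n$ are uncorrelated and have a common finite variance, then $\Cov(X,Y_n)\to0$ by Bessel's inequality. This applies to $M_n(t)$ by \eqref{eq:orth}. For fixed $s$ it also applies to $r_n(s)$, separately along even and odd $n$, because $\un\om(s)$ has a product distribution. Hence
\[
\Cov(X,J_n(t))=\Cov(X,M_n(t))+\int_0^t\Cov(X,r_n(s))\di s\to0
\]
by dominated convergence, the integrand being bounded by $\|X\|\cdot\|r_0(0)\|$.
\end{proof}

\section{Growth and space-time correlations}\label{sc:st}

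We now prove Theorem \ref{tm:main}. Fix $t>0$ and abbreviate $J_n=J_n(t)$ and $C(n)=\Cov(\om_n(t),\om_0(0))\ge0$. By translation invariance, $\Cov(\om_i(t),\om_j(0))=C(i-j)$.

\begin{proof}[Proof of \eqref{eq:var}]
Let $m=[Vt]$ and $H=J^{(V)}(t)=h_m(t)-h_0(0)$. For $N>|m|$, \eqref{eq:cons} gives
\[
\begin{aligned}
H-J_N&=\sum_{m<i\le N}\om_i(t)-\sum_{0<j\le N}\om_j(0),\\
H-J_{-N}&=\sum_{-N<j\le0}\om_j(0)-\sum_{-N<i\le m}\om_i(t).
\end{aligned}
\]
In particular $H$ is square integrable. Take the covariance of the two lines. The two sums at time $t$ run over disjoint sets of sites, so they are independent, and the same holds at time $0$. What remains is
\begin{equation}
\Cov(H-J_N,\,H-J_{-N})=\sum_{\substack{m<i\le N\\-N<j\le0}}C(i-j)+\sum_{\substack{-N<i\le m\\0<j\le N}}C(i-j).\label{eq:key}
\end{equation}
Let $N\to\infty$. Since $\Cov(J_N,J_{-N})=\Cov(J_{2N},J_0)$, the left-hand side tends to $\Vv(H)$ by Lemma \ref{lm:far}. The number of pairs with $i-j=n$ increases to $(n-m)^+$ in the first sum and to $(m-n)^+$ in the second. By monotone convergence the right-hand side tends to $\sum_n|m-n|\,C(n)$.
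\end{proof}

\begin{proof}[Proof of \eqref{eq:mean}]
The case $V=0$ of \eqref{eq:var} shows that $\sum_n|n|\,C(n)<\infty$. Put $T(k)=\Cov(J_k,\om_0(0))$. From $\om_n(t)-\om_n(0)=J_{n-1}-J_n$ we get $C(n)=T(n-1)-T(n)$ for $n\ne0$, and $T(k)\to0$ as $|k|\to\infty$ by Lemma \ref{lm:far}. Thus $T(k)=\sum_{n>k}C(n)$ for $k\ge0$ and $T(k)=-\sum_{n\le k}C(n)$ for $k<0$. Summing these tails,
\begin{equation}
\sum_{n\in\Zb}n\,C(n)=\lim_{N\to\infty}\sum_{-N\le k<N}T(k).\label{eq:tails}
\end{equation}
For $N\ge1$ let $A_N(s)=\sum_{-N<j\le N}\om_j(s)$. By \eqref{eq:cons}, $A_N(0)=A_N(s)+J_N(s)-J_{-N}(s)$. The martingale $M_0(t)$ is uncorrelated with $A_N(0)$, so translation invariance and \eqref{eq:mart} yield
\[
\begin{aligned}
\sum_{-N\le k<N}T(k)&=\Cov(J_0,A_N(0))=\int_0^t\Cov(r_0(s),A_N(0))\di s\\
&=\int_0^t\Cov(r_0(s),A_N(s))\di s+\int_0^t\Cov\bigl(r_0(s),J_N(s)-J_{-N}(s)\bigr)\di s.
\end{aligned}
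\]
In the last line the first integrand equals $\Cov(r(\om_0,\om_1),\om_0+\om_1)$, because $\un\om(s)$ has distribution $\un\mu_\te$. The second is bounded uniformly in $N$ and $s\le t$, and tends to zero for each $s$ by Lemma \ref{lm:far}. Dominated convergence and \eqref{eq:tails} give \eqref{eq:mean}.
\end{proof}

\begin{rem}
In Sections \ref{sc:vg} and \ref{sc:st} attractivity enters only through $C(n)\ge0$, which served to pass to the limit in \eqref{eq:key} and to obtain $\sum_n|n\,C(n)|<\infty$. If this summability is known for another reason, dominated convergence takes the place of monotone convergence and attractivity is not needed.
\end{rem}

\section{The second class particle}\label{sc:2nd}

\subsection{The basic coupling}\label{sc:bas}

Suppose that $\un\om^+=\un\om+\un\delta_i$. In the basic coupling each possible move is made by both configurations together at the smaller of its two rates. The configuration with the larger rate also makes the move alone, at the difference of the rates. The rates can differ only at columns $i-1$ and $i$. By attractivity, an unmatched move at column $i$ is an addition for $\un\om^+$ or a removal for $\un\om$, and either one carries the discrepancy to $i+1$. An unmatched move at column $i-1$ is an addition for $\un\om$ or a removal for $\un\om^+$, and either one carries it to $i-1$. So the form \eqref{eq:Q} is preserved, and each marginal follows the original dynamics.

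\subsection{Space-time covariance}

The following is the argument of \cite{BS07}, with the summation by parts arranged as Hoeffding's covariance identity.

\begin{proof}[Proof of Theorem \ref{tm:2nd}]
For $y\ge\vr$ all terms in the definition of $G(y)$ are positive. For $y<\vr$ use $G(y)=\sum_{z\le y}(\vr-z)\mu_\te(z)$ instead. Thus $G\ge0$.

Let $u:I\to\Rb$ have bounded increments. For $z\in I$,
\[
u(z)-u(0)=\sum_{y\in I'}\bigl(u(y+1)-u(y)\bigr)\bigl(\mathbf 1\{z>y\}-\mathbf 1\{0>y\}\bigr),
\]
with at most $|z|$ non-zero terms. Multiply by $(z-\vr)\mu_\te(z)$ and sum over $z$. The double sum converges absolutely since $\mu_\te$ has a finite second moment, and we find
\begin{equation}
\Cov(u(\om_0),\om_0)=\sum_{y\in I'}\bigl(u(y+1)-u(y)\bigr)\,G(y).\label{eq:hoef}
\end{equation}
The choice $u(z)=z$ shows that $\sum_yG(y)=\Vv(\om_0)$.

Now take $u(z)=\Ev(\om_n(t)\,|\,\om_0(0)=z)$, so that the left-hand side of \eqref{eq:hoef} is $\Cov(\om_n(t),\om_0(0))$. Given $\om_0(0)=y\in I'$, the process $\un\om^+$ starts from $\un\mu_\te$ conditioned on the value $y+1$ at the origin. Taking conditional expectations in \eqref{eq:Q} therefore gives
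\[
u(y+1)-u(y)=\Pv\{Q(t)=n\,|\,\om_0(0)=y\}\in[0,1].
\]
So \eqref{eq:hoef} applies, and it becomes \eqref{eq:2nd}.
\end{proof}

\end{document}
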